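\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calD}{\mathcal D}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}
\newcommand{\calG}{\mathcal G}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\ud}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ft}{\mathrm{ft}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\sa}{\mathrm{sa}}

\title[Multi-depth Journ\'e packing]
{A characterization of multi-depth Journ\'e packing for product and Zygmund rectangles}
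\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all weights for which Journ\'e's covering lemma holds, in any number of parameters. Let $e(I)\in\N^n$ list the embeddedness depths of an $n$-parameter dyadic rectangle $I\subset\Omega$. For a nonincreasing weight $w$, incomparable families $\calU$ satisfy
\[
 \sum_{I\in\calU}w(e(I))|I|\lesssim_w|\Omega|
\]
exactly when the sums of $w$ over the antichains of $\N^n$ are bounded. For $n=2$ this is Martikainen's fixed-total criterion, and we show that the fixed-total criterion is false for every $n\geq3$. Weights with no monotonicity are characterized by sums over shifted antichains, which is new already for $n=2$. Both results extend to Zygmund rectangles with $n$ free scales. The proof rests on a pointwise covering theorem: at most points of a finite union of dyadic rectangles, boundedly many rectangles of density close to one contain all the dyadic rectangles that pass through the point and lie in the set.
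\end{abstract}
\maketitle

\section{Introduction}

A family of dyadic rectangles is \emph{incomparable} if none of its members contains another. The total measure of such a family can be far larger than the measure of its union. Journ\'e's lemma \cite{Journe} repairs this by discounting each rectangle according to how many times it can be enlarged inside a halo of the union. In two parameters, any decreasing summable function of one depth is an acceptable discount; see also Hyt\"onen--Martikainen \cite[Section 8.1]{HM}. Sufficient conditions in higher parameters were found by Pipher \cite{Pipher} and Cabrelli--Lacey--Molter--Pipher \cite{CLMP}.

Martikainen \cite{M1} recently obtained a necessary and sufficient condition for two depths. For $w\colon\N^n\to[0,\infty)$, write $|a|:=a_1+\dots+a_n$ and
\[
 \|w\|_{\ft}:=\sup_{N\geq0}\sum_{|a|=N}w(a).
\]
His theorem states that, for $n=2$ and coordinatewise nonincreasing $w$, the best packing constant lies between $\|w\|_{\ft}$ and $2560\|w\|_{\ft}$, for both bi-parameter and Zygmund rectangles. He points out that the corresponding questions in higher parameters are not answered by the classical results.

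We give the characterization for every $n$ and every nonnegative weight. Two new features appear. From three depths on, the level sets $|a|=N$ no longer detect all obstructions, and general antichains are needed. Without monotonicity, the antichains must in addition be shifted.

\subsection*{The settings and the characterization}

Fix $n\geq2$. Let $\calD=\calD^1\times\dots\times\calD^m$, where $\calD^i$ is a dyadic grid in $\R^{d_i}$. We consider two settings.
\begin{itemize}
\item In the \emph{product setting}, $m=n$, all rectangles of $\calD$ are allowed, and $\mathcal B:=\calD$.
\item In the \emph{Zygmund setting}, $m=n+1$, the allowed rectangles are the $I\in\calD$ with $\ell(I^{n+1})=\ell(I^1)\cdots\ell(I^n)$, and $\mathcal B$ consists of the $I\in\calD$ with $\ell(I^{n+1})\leq\ell(I^1)\cdots\ell(I^n)$.
\end{itemize}
An \emph{admissible pair} $(\Omega,\calU)$ consists of a set $\Omega$ of finite measure and an incomparable family $\calU$ of allowed rectangles contained in it. Let $M_{\mathcal B}$ be the maximal operator of $\mathcal B$, and let $I_i^{(k)}$ be the rectangle obtained from $I$ by passing to the $k$th ancestor of the side $I^i$. The halo and the depths are
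\[
 \widetilde\Omega:=\{M_{\mathcal B}1_\Omega>1/2\},
 \qquad
 e_i(I):=\max\{k\geq0:I_i^{(k)}\subset\widetilde\Omega\},\quad 1\leq i\leq n.
\]
For $n=2$ these are the definitions of \cite{M1}. Put $e(I):=(e_1(I),\dots,e_n(I))$ and
\[
 H_w:=\sum_{I\in\calU}w(e(I))1_I.
\]

Order $\N^n$ coordinatewise. For $a\in\N^n$, let $\bar a:=a$ in the product setting and $\bar a:=(a,|a|)$ in the Zygmund setting, so that $\bar a\in\N^m$. A \emph{shifted antichain} is a pair $(A,t)$, where $A\subset\N^n$ is a finite antichain and $t\colon A\to\N^n$ satisfies, for all $a,b\in A$ and $1\leq i\leq n$,
\begin{equation}\label{eq:shift}
 \bar a_j\leq\bar b_j\ \text{ for all }j\in\{1,\dots,m\}\setminus\{i\}
 \quad\Longrightarrow\quad t_i(a)\leq t_i(b).
\end{equation}
In words, the shift in each coordinate is a nondecreasing function of the other coordinates. Define the \emph{antichain norm} and the \emph{shifted antichain norm} by
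\[
 \|w\|_{\ac}:=\sup_A\sum_{a\in A}w(a),
 \qquad
 \|w\|_{\sa}:=\sup_{(A,t)}\sum_{a\in A}w(a+t(a)).
\]
Then $\|w\|_{\ft}\leq\|w\|_{\ac}\leq\|w\|_{\sa}$. If $w$ is nonincreasing, shifting cannot increase a sum, and the last two norms agree.

\begin{thm}[Characterization of multi-depth Journ\'e packing]\label{thm:main}
Let $n\geq2$ and let $w\colon\N^n\to[0,\infty)$ be arbitrary. In either setting, the estimate
\begin{equation}\label{eq:packing}
 \sum_{I\in\calU}w(e(I))|I|\leq C_w|\Omega|
\end{equation}
holds for all admissible pairs with a finite constant if and only if $\|w\|_{\sa}<\infty$. More precisely, the best constant $C_w$ has the following properties.
\begin{enumerate}[(i)]
\item We have $2^{-5m}\|w\|_{\sa}\leq C_w\leq C(n)\|w\|_{\sa}$, where $C(n)$ depends only on $n$.
\item If $w$ is nonincreasing, then $\|w\|_{\ac}\leq C_w\leq C(n)\|w\|_{\ac}$.
\item In the bi-parameter product setting, (i) and (ii) hold with $2$ in place of $C(n)$.
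\end{enumerate}
Moreover, every admissible pair has a $1/2$-sparse subfamily $\calG_0\subset\calU$ with
\begin{equation}\label{eq:sparse}
 \int H_w\lesssim\|w\|_{\sa}|\sh(\calG_0)|.
\end{equation}
\end{thm}

\subsection*{Fixed totals and critical powers}

The next result describes how far the fixed-total criterion extends.

\begin{thm}[Scope of the fixed-total condition]\label{thm:ft}
\leavevmode
\begin{enumerate}[(i)]
\item If $n=2$ and $w$ is nonincreasing, then $\|w\|_{\ac}=\|w\|_{\ft}$.
\item If $w(a)=\prod_{i=1}^nw_i(a_i)$ with nonincreasing $w_i\geq0$, then $\|w\|_{\ac}\leq n^n\|w\|_{\ft}$.
\item For every $n\geq3$ there is a nonincreasing $w$ with $\|w\|_{\ft}<\infty$ and $\|w\|_{\ac}=\infty$. For this weight, \eqref{eq:packing} fails in both settings.
\end{enumerate}
\end{thm}

Part (i) and Theorem \ref{thm:main} recover the characterization in \cite{M1} and lower its bi-parameter packing constant from $2560$ to $2$. The proof of part (ii) gives the full range of power weights.

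\begin{cor}[Power weights]\label{cor:powers}
Let $w(a)=\prod_{i=1}^n(a_i+1)^{-\alpha_i}$ with $\alpha_i\geq0$, and put $\sigma:=\sum_i\max\{1-\alpha_i,0\}$. In either setting, $C_w<\infty$ if and only if
\[
 \sigma<1,\qquad\text{or}\qquad\sigma=1\ \text{ and }\ \alpha_i\neq1\text{ for every }i.
\]
\end{cor}

For example, $\prod_i(a_i+1)^{-(n-1)/n}$ is a packing weight, although it is summable in none of its variables.

\subsection*{Simultaneous enlargement}

Each depth $e_i(I)$ enlarges a single side. Our method also allows all $n$ sides to grow at once, at any density threshold. For $a\in\N^n$, let $I^{(a)}$ be obtained by replacing $I^i$ with its $a_i$th ancestor for every $i\leq n$. In the Zygmund setting the last side is left unchanged.

\begin{thm}[Packing with simultaneous enlargement]\label{thm:joint}
Let $0<\lambda<1$ and $w\colon\N^n\to[0,\infty)$. In either setting, every admissible pair satisfies
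\[
 \sum_{I\in\calU}\min\bigl\{w(a):\ave{1_\Omega}_{I^{(a)}}>\lambda\bigr\}\,|I|
 \lesssim_\lambda\|w\|_{\ac}|\sh(\calU)|.
\]
\end{thm}

If $\ave{1_\Omega}_{I^{(a)}}>1/2$, then $a\leq e(I)$. For nonincreasing $w$ and $\lambda\geq1/2$, the minimum is therefore at least $w(e(I))$. In that case the theorem strengthens \eqref{eq:packing}, and its condition on $w$ is again necessary.

\subsection*{How the multi-depth packing is proved}

The argument in \cite{M1} uses the fact that two intersecting incomparable rectangles can cross in only two ways, and that the two resulting obstructions depend on separate variables. With three depths the obstructions share variables. Each may occupy almost half of a rectangle, so their measures alone do not guarantee that anything is left. We replace the search for such major subsets by the following statement, which involves neither weights nor incomparability.

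\begin{thm}[Pointwise covering]\label{thm:cover}
For $m\geq2$ and $\lambda,\eta\in(0,1)$ there is $K=K(m,\lambda,\eta)$ with the following property. If $E$ is a finite union of rectangles of $\calD$, there is a set $Z$ with $|Z|\leq\eta|E|$ such that every $x\in E\setminus Z$ has a family $\mathcal R_x\subset\calD$ of at most $K$ rectangles for which
\begin{enumerate}[(i)]
\item every $I\in\calD$ with $x\in I\subset E$ is contained in a member of $\mathcal R_x$;
\item $\ave{1_E}_Q>\lambda$ whenever $Q\in\calD$ and $x\in Q\subset R$ for some $R\in\mathcal R_x$.
\end{enumerate}
\end{thm}

The members of $\calU$ that pass through $x$ and lie in one $R\in\mathcal R_x$ determine a shifted antichain. They therefore contribute at most $\|w\|_{\sa}$ to $H_w(x)$. This bounds $H_w$ outside a small set, and an iteration gives \eqref{eq:packing}.

To prove Theorem \ref{thm:cover}, we study staircases of rectangles that we call ladders. A stopping-time argument shows that long ladders are rare in two parameters, and averaging extends this to any two coordinates out of $m$. Ramsey's theorem then shows that such two-coordinate ladders are the only obstruction to a bounded cover.

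\subsection*{Exponential integrability}

The same ladder estimate gives an explicit tail bound in two parameters. For general $n$ we combine the packing estimate with the maximal theorem that Martikainen \cite{M2} proved in his solution of a conjecture of Rey \cite{Rey}.

\begin{thm}[Tails of the weighted height]\label{thm:exp}
Let $0<\|w\|_{\sa}<\infty$. In either setting, every admissible pair satisfies
\begin{equation}\label{eq:tail}
 |\{H_w>s\|w\|_{\sa}\}|\leq C\exp\bigl(-cs^{1/(m-1)}\bigr)|\sh(\calU)|,\qquad s>0,
\end{equation}
where $c,C>0$ depend only on $m$ and the dimensions. In the bi-parameter product setting,
\begin{equation}\label{eq:planar-tail}
 |\{H_w>r\|w\|_{\sa}\}|\leq2^{-r}|\sh(\calU)|,\qquad r\in\N.
\end{equation}
\end{thm}

For $n=2$ and nonincreasing $w$, the estimate \eqref{eq:tail} is contained in \cite{M1}. In the product setting its exponent is optimal for every $n$; see Section \ref{sec:boundaries}.

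\subsection*{Notation and conventions}

Here $\N$ contains $0$, and $\ave f_Q$ is the average of $f$ over $Q$. Dyadic cubes are half-open, and $\subset$ allows equality. The \emph{generation} $\nu(I)\in\Z^m$ of $I\in\calD$ is defined by $\ell(I^i)=2^{-\nu_i(I)}$. The \emph{shadow} $\sh(\calG)$ is the union of a family $\calG$. The family is \emph{$1/2$-sparse} if its members have pairwise disjoint measurable subsets of at least half their measure. We write $M:=M_{\calD}$ and use the bound $\|Mf\|_2\leq2^m\|f\|_2$, which follows by iterating Doob's inequality. Implicit constants may depend on $n$ and the dimensions.

\section{Covering tools for weighted packing}\label{sec:tools}

This section proves Theorem \ref{thm:cover} and records the iteration that turns it into a packing estimate. All rectangles belong to $\calD$, and $m\geq2$ is arbitrary.

\subsection{Small enlargements}

Call a finite union of rectangles an \emph{elementary set}. Given $0<\eps<1$ and an elementary set $E$, put
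\[
 E^+:=\{M1_E>1-\eps\}\supset E,\qquad E^{++}:=(E^+)^+.
\]
The set $E^+$ is elementary. Indeed, $E$ is a union of rectangles of some generation $(L,\dots,L)$. Replacing a side of a rectangle that is finer than generation $L$ by its ancestor of generation $L$ does not change the density of $E$. Hence $E^+$ is also a union of rectangles of generation $(L,\dots,L)$, and it has finite measure.

We need the dyadic form of Solyanik's estimate \cite{Solyanik}, with the iterative proof used by Hagelstein--Parissis \cite{HP}. Enlargements of nearly the original measure were introduced into Journ\'e's lemma by Ferguson--Lacey \cite{FL}; see also \cite{CLMP}.

\begin{lem}[Solyanik estimate]\label{lem:solyanik}
We have $|E^+|\leq(1-\eps^{1/m})^{-m}|E|$.
\end{lem}

\begin{proof}
Put $\delta:=\eps^{1/m}$, and let $M_i$ be the dyadic maximal operator in the $i$th factor. Define $F_0:=E$ and $F_i:=\{M_i1_{F_{i-1}}>1-\delta\}$. The weak $(1,1)$ inequality gives $|F_m|\leq(1-\delta)^{-m}|E|$.

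Suppose that $\ave{1_E}_R>1-\eps$. Let $B_0:=R\setminus E$. Let $B_i$ consist of the $x\in R$ for which $B_{i-1}$ occupies a proportion at least $\delta$ of the fibre $\{y\in R:y_j=x_j\text{ for }j\neq i\}$. By induction and Chebyshev's inequality, $|B_i|<\delta^{m-i}|R|$, the set $R\setminus B_i$ lies in $F_i$, and membership of $x\in R$ in $B_i$ does not depend on $x_1,\dots,x_i$. Thus $B_m$ is empty and $R\subset F_m$.
\end{proof}

\subsection{Ladders}

If two rectangles $I$ and $J$ meet, their sides are nested, and their \emph{hull}
\[
 I\vee J:=\prod_{i=1}^m(I^i\cup J^i)
\]
is a dyadic rectangle. Let $E\subset F$ and $i\neq j$. An \emph{$(E,F)$-ladder of length $r$ at $x$}, in the directions $(i,j)$, is a sequence of rectangles $R_0,\dots,R_r\subset E$ that contain $x$, agree in all coordinates other than $i$ and $j$, and satisfy
\[
 R_0^i\supset\dots\supset R_r^i,\qquad
 R_0^j\subset\dots\subset R_r^j,\qquad
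 R_{s-1}\vee R_s\not\subset F\quad(1\leq s\leq r).
\]
The points at which such a ladder exists form a countable union of rectangles, and hence a measurable set.

\begin{lem}[Bi-parameter ladders]\label{lem:planar}
Let $m=2$, let $E$ be elementary, and let $r\in\N$. The set of points having an $(E,E^+)$-ladder of length $r$ in the directions $(1,2)$ has measure at most $(1-\eps)^r|E|$.
\end{lem}

\begin{proof}
Fix $x_2$, and let $X_r$ be the set of $x_1$ for which there is such a ladder of length $r$ at $(x_1,x_2)$. Then $X_0$ is the section of $E$ at $x_2$, and $X_{r+1}\subset X_r$. The bounded set $X_r$ is the union of the cubes $R_r^1$ that occur in these ladders. Let $P$ be a maximal one of these cubes. By Fubini's theorem, it suffices to prove
\begin{equation}\label{eq:stopping}
 |P\cap X_{r+1}|\leq(1-\eps)|P|.
\end{equation}

For $Q\in\calD^2$ containing $x_2$, put
\[
 Y_Q:=\{y_1\in P:\{y_1\}\times Q\subset E\}.
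\]
Take $x_1\in P\cap X_{r+1}$ and a ladder $R_0,\dots,R_{r+1}$ at $(x_1,x_2)$, and set $Q:=R_{r+1}^2$. Then $x_1\in Y_Q$. Maximality of $P$ gives $R_r^1\subset P$, so $P\times Q$ contains $R_r\vee R_{r+1}$ and is not contained in $E^+$. Therefore
\[
 \frac{|Y_Q|}{|P|}\leq\ave{1_E}_{P\times Q}\leq1-\eps.
\]
Thus $P\cap X_{r+1}$ is covered by sets $Y_Q$ of measure at most $(1-\eps)|P|$. The cubes containing $x_2$ form a countable chain under inclusion, and so do these sets. Their union consequently obeys the same bound, which proves \eqref{eq:stopping}.
\end{proof}

When $m>2$, the sides shared by the rectangles of a ladder may depend on the point. A second enlargement lets us control all choices with one maximal function.

\begin{lem}[Multi-parameter ladders]\label{lem:thick}
Let $E$ be elementary and $r\geq1$. The set of points having an $(E,E^{++})$-ladder of length $r$ in some pair of directions has measure at most $m^24^m\eps^{-4}r^{-2}|E|$.
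\end{lem}

\begin{proof}
Consider the directions $(1,2)$ and write points as $(x_1,x_2,y)$. If $m=2$, the variable $y$ and all averages in it are to be omitted. Let $E_y$ be the section of $E$ at $y$, and let $(E_y)^+$ be its bi-parameter enlargement. Since $E$ is elementary, $E_y$ is constant on a small dyadic rectangle containing $y$. Hence $(E_y)^+\subset(E^+)_y$.

Let $L(x_1,x_2,y)$ be the supremum of the lengths of $(E_y,(E_y)^+)$-ladders at $(x_1,x_2)$ in the directions $(1,2)$, with $L:=0$ outside $E$. It is measurable because $E$ has finitely many different sections. Lemma \ref{lem:planar} gives
\begin{equation}\label{eq:L2}
 \int L^2\leq\sum_{k\geq1}(2k-1)(1-\eps)^k|E|\leq2\eps^{-2}|E|.
\end{equation}

Now let $R_s=P_s\times Q_s\times S$, $0\leq s\leq r$, be an $(E,E^{++})$-ladder at $x$. For $1\leq s\leq r$, the rectangle $P_{s-1}\times Q_s\times S$ is not contained in $E^{++}$, so $E^+$ has density at most $1-\eps$ in it. It follows that
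\[
 S_s:=\{y\in S:P_{s-1}\times Q_s\not\subset(E_y)^+\}
 \quad\text{satisfies}\quad|S_s|\geq\eps|S|.
\]
Suppose that $y$ belongs to $S_{s_1},\dots,S_{s_q}$ with $s_1<\dots<s_q$, and put $s_0:=0$. Since $P_{s_{v-1}}\supset P_{s_v-1}$ for $1\leq v\leq q$, the rectangles $P_{s_v}\times Q_{s_v}$, $0\leq v\leq q$, form an $(E_y,(E_y)^+)$-ladder at $(x_1,x_2)$. Thus $\sum_s1_{S_s}(y)\leq L(x_1,x_2,y)$. Averaging over $S$ gives
\[
 \eps r\leq\ave{L(x_1,x_2,\cdot)}_S\leq M'L(x),
\]
where $M'$ is the dyadic strong maximal operator in the last $m-2$ factors. By \eqref{eq:L2}, this holds on a set of measure at most $4^m\eps^{-4}r^{-2}|E|$. Sum over the ordered pairs of directions.
\end{proof}

\subsection{From ladders to hulls}

Ladders are an instance of the order property from model theory. The next proof adapts the standard argument that, in the absence of this property, an indiscernible sequence is invariant under permutations; see Shelah \cite{Shelah}. Only the finite Ramsey and Erd\H{o}s--Szekeres theorems are used.

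\begin{lem}[A pair with a controlled hull]\label{lem:ramsey}
Put $p:=m^2$. For every $r\geq1$ there is $K_0=K_0(m,r)$ with the following property. Let $F_0\subset\dots\subset F_p$ be sets, and suppose that there is no $(F_s,F_{s+1})$-ladder of length $r$ at $x$ for any $0\leq s<p$. Then, among any $K_0$ rectangles that contain $x$ and lie in $F_0$, there are two whose hull lies in $F_p$.
\end{lem}

\begin{proof}
Define the \emph{level} of a rectangle as the least $s$ for which it lies in $F_s$, or as $p+1$ if there is no such $s$. List the given rectangles and apply the Erd\H{o}s--Szekeres theorem once in each coordinate. If $K_0$ is large, we obtain a subsequence $I_1,I_2,\dots$ of any prescribed length and a partition $\{1,\dots,m\}=D\cup G$ such that
\[
 I_1^i\supset I_2^i\supset\cdots\quad(i\in D),
 \qquad
 I_1^j\subset I_2^j\subset\cdots\quad(j\in G).
\]
If $D$ or $G$ is empty, the rectangles are nested and the conclusion is immediate. Assume that both are nonempty.

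For an $m$-tuple $u$ of distinct indices, put $R(u):=\prod_iI_{u_i}^i$. The \emph{pattern} of $u$ is the list of the coordinates $1,\dots,m$ in increasing order of $u_i$. Colour each $m$-element set of indices by the function that assigns to every pattern the level of the corresponding $R(u)$. There are at most $(p+2)^{m!}$ colours. By Ramsey's theorem, we may pass to a subsequence, relabelled $I_1,\dots,I_{2r+m}$, on which the level of $R(u)$ depends only on the pattern of $u$.

Suppose that $j\in G$ stands immediately before $i\in D$ in a pattern of level $s<p$. We claim that exchanging them produces a pattern of level at most $s+1$. Let $j$ occupy position $k$. Give the coordinates in positions $1,\dots,k-1$ the indices $1,\dots,k-1$, and give those in positions $k+2,\dots,m$ the indices $2r+k+2,\dots,2r+m$. For $0\leq v\leq r$, let $R_v$ be the rectangle $R(u)$ obtained by setting
\[
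 u_j=k+2v,\qquad u_i=k+2v+1.
\]
Each $R_v$ has the original pattern and lies in $F_s$. The hull $R_{v-1}\vee R_v$ corresponds to $u_i=k+2v-1$ and $u_j=k+2v$, so it has the exchanged pattern. If that pattern had level greater than $s+1$, then $R_0,\dots,R_r$ would be an $(F_s,F_{s+1})$-ladder at $x$. This proves the claim.

A pattern in which all of $G$ precedes all of $D$ has level $0$, since then $R(u)\subset I_v$ for $v=\max_{j\in G}u_j$. At most $p$ exchanges of the above kind turn it into a pattern in which all of $D$ precedes all of $G$. By the claim, the latter has level at most $p$. For a tuple $u$ with this pattern and $v=\max_{i\in D}u_i$, we have
\[
 I_v\vee I_{v+1}\subset R(u)\subset F_p.\qedhere
\]
\end{proof}

\subsection{The pointwise covering theorem}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Put $p:=m^2$, $E_0:=E$ and $E_{s+1}:=E_s^{++}$ for $0\leq s<mp$. By Lemma \ref{lem:solyanik}, we can fix $\eps=\eps(m,\lambda,\eta)$ so small that
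\[
 4^m(1-\lambda)^{-2}|E_{mp}\setminus E|\leq\frac\eta2|E|.
\]
Then $|E_{mp}|\leq2|E|$, and the set
\[
 Z_1:=\{M1_{E_{mp}\setminus E}\geq1-\lambda\}
\]
has measure at most $\eta|E|/2$. Let $Z_2$ be the set of points having an $(E_s,E_{s+1})$-ladder of length $r$ for some $0\leq s<mp$. By Lemma \ref{lem:thick}, we can fix $r=r(m,\lambda,\eta)$ so that $|Z_2|\leq\eta|E|/2$. Put $Z:=Z_1\cup Z_2$, take $K_0=K_0(m,r)$ from Lemma \ref{lem:ramsey}, and fix $x\in E\setminus Z$.

For $0\leq i\leq m$, let $\mathcal F_i$ be the family of rectangles that contain $x$ and lie in $E_{ip}$. For $1\leq i\leq m$ and $I\in\mathcal F_{i-1}$, define
\[
 T_i(I):=\{\nu_i(I)-k:k\in\N,\ I_i^{(k)}\subset E_{ip}\}.
\]
This is a finite interval of integers with right endpoint $\nu_i(I)$. If $T_i(J)$ lies strictly to the left of $T_i(I)$, then replacing $I^i$ by $J^i$ gives a rectangle not contained in $E_{ip}$, and so $I\vee J\not\subset E_{ip}$. Lemma \ref{lem:ramsey}, applied to $E_{(i-1)p}\subset\dots\subset E_{ip}$, therefore shows that no $K_0$ of the intervals $T_i(I)$ are pairwise disjoint.

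Their right endpoints are bounded below, because $E_{mp}$ is bounded. Choose an interval with the least right endpoint, discard all intervals containing that endpoint, and repeat. The chosen intervals are pairwise disjoint, so the process ends in fewer than $K_0$ steps. The chosen endpoints form a set $\Gamma_i$ that meets $T_i(I)$ for every $I\in\mathcal F_{i-1}$. In other words, every member of $\mathcal F_{i-1}$ can be enlarged, in the $i$th coordinate only, to a member of $\mathcal F_i$ whose $i$th generation lies in $\Gamma_i$.

Doing this for $i=1,\dots,m$ in turn places every member of $\mathcal F_0$ inside a member of
\[
 \mathcal R_x:=\{R\in\mathcal F_m:\nu(R)\in\Gamma_1\times\dots\times\Gamma_m\}.
\]
This family has at most $K:=K_0^m$ members, which proves (i). Finally, if $Q\in\calD$ and $x\in Q\subset E_{mp}$, then $x\notin Z_1$ gives
\[
 \ave{1_E}_Q=1-\ave{1_{E_{mp}\setminus E}}_Q>\lambda.
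\]
This proves (ii).
\end{proof}

\subsection{From a level-set estimate to packing}

The last tool is an iteration of John--Nirenberg type; compare \cite[Section 2]{CLMP}.

\begin{lem}[Removing the exceptional set]\label{lem:iteration}
Let $\calU\subset\calD$, let $c_I\geq0$ for $I\in\calU$, and let $0<B<\infty$. Suppose that every finite $\calV\subset\calU$ satisfies
\[
 \Bigl|\Bigl\{\sum_{I\in\calV}c_I1_I>B\Bigr\}\Bigr|\leq4^{-m-2}|\sh(\calV)|.
\]
Then $\sum_{I\in\calU}c_I|I|\leq3B|\sh(\calU)|$.
\end{lem}

\begin{proof}
Fix a finite nonempty $\calV$, let $Z$ be the level set above, and put
\[
 \calV':=\{I\in\calV:|I\cap Z|>|I|/2\}.
\]
Since $\sh(\calV')\subset\{M1_Z>1/2\}$, we have $|\sh(\calV')|\leq4^{m+1}|Z|\leq|\sh(\calV)|/4$. In particular, $\calV'\neq\calV$. The remaining rectangles satisfy
\[
 \sum_{I\in\calV\setminus\calV'}c_I|I|
 \leq2\sum_{I\in\calV}c_I|I\setminus Z|
 \leq2B|\sh(\calV)|.
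\]
Induction on the size of $\calV$ gives $\sum_{I\in\calV}c_I|I|\leq3B|\sh(\calV)|$. Take the supremum over $\calV$.
\end{proof}

\section{Concrete antichain weights}\label{sec:weights}

We now prove Theorem \ref{thm:ft} and Corollary \ref{cor:powers}. Their assertions about packing follow from the norm computations below and Theorem \ref{thm:main}, whose proof does not use this section.

\subsection{Two depths}

List a finite antichain of $\N^2$ as $a^0,\dots,a^N$ with strictly increasing first coordinates. The second coordinates then strictly decrease, so $a^j\geq(j,N-j)$. For nonincreasing $w$ we obtain
\[
 \sum_{j=0}^Nw(a^j)\leq\sum_{j=0}^Nw(j,N-j)\leq\|w\|_{\ft}.
\]
This proves Theorem \ref{thm:ft}(i).

\subsection{Product weights and the sharp power range}

The next lemma contains Theorem \ref{thm:ft}(ii). Its upper bound uses a random chain, as in Lubell's proof of Sperner's theorem \cite{Lubell}.

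\begin{lem}[Antichain norm of a product weight]\label{lem:product}
Let $w(a)=\prod_iw_i(a_i)$, where each $w_i\geq0$ is nonincreasing and nonzero. Put
\[
 S_i(N):=\sum_{k=0}^Nw_i(k),
 \qquad
 B:=\max_{1\leq j\leq n}\,\sup_{N\geq0}\,w_j(N)\prod_{i\neq j}S_i(N).
\]
Then $n^{1-n}B\leq\|w\|_{\ft}\leq\|w\|_{\ac}\leq nB$.
\end{lem}

\begin{proof}
Fix $j$ and $N$. Any choice of $a_i\leq N/n$ for $i\neq j$ extends to a point with $|a|=N$, and there $w_j(a_j)\geq w_j(N)$. Monotonicity also gives $S_i(\lfloor N/n\rfloor)\geq S_i(N)/n$. Summing over these points proves the first inequality.

For the last inequality, assume that $B<\infty$ and fix $j$. Let $U_i$, $i\neq j$, be independent and uniform on $(0,1]$. For $N\in\N$, define $\gamma(N)\in\N^n$ by
\[
 \gamma_j(N):=N,\qquad
 \gamma_i(N):=\min\{k:S_i(k)\geq U_iS_i(N)\}\quad(i\neq j).
\]
Every coordinate is nondecreasing in $N$, so these points form a chain. If $a_j=\max_ia_i$, the chain passes through $a$ with probability
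\[
 \prod_{i\neq j}\frac{w_i(a_i)}{S_i(a_j)}\geq\frac{w(a)}B.
\]
An antichain meets the chain at most once. Its points with $a_j=\max_ia_i$ therefore have total weight at most $B$. Sum over $j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:powers}]
Let $k_j$ be the number of $i\neq j$ with $\alpha_i=1$. Up to constants depending on the exponents, $w_j(N)\prod_{i\neq j}S_i(N)$ equals
\[
 (N+1)^{\sigma-\max\{\alpha_j,1\}}\log^{k_j}(N+2).
\]
If $\sigma<1$, all these quantities are bounded. If $\sigma\geq1$, some $\alpha_j$ is less than $1$. Boundedness for that $j$ forces $\sigma=1$ and $\alpha_i\neq1$ for all $i$, and these conditions give boundedness for every $j$.
\end{proof}

\subsection{Failure of the fixed-total criterion}

\begin{proof}[Proof of Theorem \ref{thm:ft}(iii)]
It suffices to treat $n=3$, since a weight on $\N^3\times\{0\}^{n-3}$ can be extended by zero. Fix $K\geq1$. For $1\leq j\leq K$, put $P_j:=2^{K-j}$ and $Q_j:=2^{K+j}$, so that $P_jQ_j=4^K$. Define the nonincreasing weight
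\[
 v_K:=4^{-K}1_D,\qquad
 D:=\N^3\cap\bigcup_{j=1}^K[0,2P_j)\times[0,5Q_j)^2.
\]

Every point of the $j$th box has total less than $12Q_j$. If $D$ meets the level $|a|=N$, let $j$ be the least index with $N<12Q_j$. Every point of $D$ on this level has $a_1<2P_j$ and $a_2<12Q_j$. There are at most $24\cdot4^K$ such points, and hence $\|v_K\|_{\ft}\leq24$.

On the other hand, the set
\[
 A_j:=\{a\in\N^3:P_j\leq a_1<2P_j,\ Q_j\leq a_2<2Q_j,\ |a|=6Q_j\}
\]
is an antichain of $4^K$ points in $D$. If $a\in A_j$, $b\in A_{j'}$ and $j<j'$, then $a_1>b_1$ and $a_2<b_2$. Thus $A_1\cup\dots\cup A_K$ is an antichain, and $\|v_K\|_{\ac}\geq K$. The weight $w:=\sum_{r\geq1}r^{-2}v_{r^3}$ has the required properties.
\end{proof}

\section{Multi-depth packing in the product and Zygmund settings}\label{sec:packing}

The two settings are treated together. We begin with the test families that give the lower bounds in Theorem \ref{thm:main}, and then deduce the upper bounds from Section \ref{sec:tools}.

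\subsection{The layered test family}

The layered example of \cite[Section 4.1]{M1} works for any finite antichain $A\subset\N^n$. Let $\Omega\in\calD$ have generation $(0,\dots,0)$, and let $\calU$ consist of all rectangles in $\Omega$ of generation $\bar a$, $a\in A$. This is an admissible pair. A dyadic rectangle that meets $\Omega$ without lying in it has a side strictly containing the corresponding side of $\Omega$, so $\Omega$ has density at most $1/2$ in it. Thus $\widetilde\Omega=\Omega$, and the rectangles of generation $\bar a$ have depth vector $a$. They partition $\Omega$, and we conclude that
\begin{equation}\label{eq:ac-lower}
 C_w\geq\|w\|_{\ac}.
\end{equation}

\subsection{The shifted test family}

For a weight that is not monotone, we have to prescribe the depths exactly. We start from a checkerboard, whose density in every long dyadic rectangle equals the threshold $1/2$. Small additions and deletions then decide which rectangles enter the halo. The use of isolated holes to stop enlargements resembles the direct-depth example in \cite[Section 7.4]{M1}; here the holes must also survive in the halo.

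\begin{prop}[Realization of a shifted antichain]\label{prop:shifted}
Let $(A,t)$ be a nonempty shifted antichain. Suppose that there is $S\subset\{1,\dots,n\}$ such that $t_i\geq1$ on $A$ for $i\in S$, and $t_i=0$ on $A$ for $i\notin S$. Then there is an admissible pair $(\Omega,\calU)$ with $|\Omega|>0$ and a partition $\calU=\bigcup_{a\in A}\calU_a$ such that
\[
 e(I)=a+t(a)\quad(I\in\calU_a),
 \qquad
 \sum_{I\in\calU_a}|I|\geq2^{-4m}|\Omega|.
\]
\end{prop}

\begin{proof}
Assume first that every factor is $\R$ with its standard grid. In the Zygmund setting, put $t_{n+1}:=0$. Call a dyadic interval \emph{odd} if it is the right half of its parent. Then
\begin{equation}\label{eq:odd}
 \text{an odd interval of generation $g$ meets $2^{-g'}\Z$ only if $g\leq g'$.}
\end{equation}

\emph{The rectangles.} Put $T:=2+\max_{a,i}t_i(a)$ and $B:=[0,2^T)^m$. Let $\calU_a$ consist of the rectangles $I\subset B$ of generation $\bar a$ such that, for every $j\leq m$, the intervals of generations
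\[
 \bar a_j,\qquad0,\qquad-1,\qquad-t_j(a)
\]
containing $I^j$ are all odd. This prescribes at most four binary digits in each coordinate, so $\calU_a$ covers at least $2^{-4m}|B|$. The family $\calU:=\bigcup_a\calU_a$ consists of allowed rectangles, and it is incomparable because $A$ is an antichain. For $I\in\calU_a$ and $i\leq n$, define
\[
 \widehat I_i:=I_i^{(a_i+t_i(a))}\in\mathcal B,
 \qquad
 V:=\bigcup_{I\in\calU}\bigcup_{i=1}^n\widehat I_i\subset B.
\]
The $i$th side of $\widehat I_i$ is odd and has generation $-t_i(a)$. Say that $x$ is \emph{regular} in coordinate $j$ if $\lfloor x_j\rfloor\equiv3\pmod4$. By construction,
\begin{equation}\label{eq:regular}
 \text{points of $\widehat I_i$ are regular in every $j\neq i$, and also in $i$ if $i\notin S$.}
\end{equation}

\emph{The set.} Colour $x$ black if an even number of the integers $\lfloor x_1\rfloor,\dots,\lfloor x_m\rfloor$ are even, and white otherwise. A point that is regular in all coordinates is black. A dyadic rectangle with a side of length at least $2$ is exactly half black. Let $h\leq1$ be the smallest side length occurring in $\calU$, call the dyadic cubes of side $h$ in $\R^m$ \emph{cells}, and put $\delta:=h^m/|B|<1/2$. Define
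\[
 \Omega:=\{x\in V:x\text{ is black, or }(x_1+\dots+x_m)/h\in\Z+[0,\delta)\}.
\]
Every $I\in\calU$ is black and lies in $V$, so $(\Omega,\calU)$ is admissible. The asserted measure bound follows from $\Omega\subset B$.

Let $f$ equal $1$ on the black part of $V$, $\delta$ on its white part, and $0$ elsewhere. This function is constant on cells. If a dyadic rectangle $R$ has a side of length at least $h$, integrating first along that side gives
\begin{equation}\label{eq:f}
 \ave{1_\Omega}_R=\ave f_R.
\end{equation}
In particular, $\Omega$ has density $1$ in $\widehat I_i$ if $i\notin S$, and density $(1+\delta)/2$ if $i\in S$. Hence $e_i(I)\geq a_i+t_i(a)$ for $I\in\calU_a$.

\emph{The holes.} Fix $I\in\calU_a$ and $i\leq n$. Let $z$ be the corner of $I_i^{(a_i+t_i(a)+1)}\subset B$ with the smallest coordinates. To prove that $e_i(I)=a_i+t_i(a)$, we show that $z\notin\widetilde\Omega$. We have
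\[
 z_i\in2^{t_i(a)+1}\Z,
 \qquad
 z_j\in I^j\cap2^{-\bar a_j}\Z\quad(j\neq i).
\]
Thus $z_i$ is an even integer and $z$ is regular in all other coordinates. In particular, $z$ is white.

First, $z\notin V$. Otherwise \eqref{eq:regular} gives $z\in\widehat J_i$ for some $b\in A$ and $J\in\calU_b$. All sides of $\widehat J_i$ are odd, so \eqref{eq:odd} yields
\[
 t_i(b)\geq t_i(a)+1,
 \qquad
 \bar b_j\leq\bar a_j\quad(j\neq i).
\]
This contradicts \eqref{eq:shift}.

Now let $R$ be any dyadic rectangle containing $z$. We claim that $\ave{1_\Omega}_R\leq1/2$. Replacing $R$ by $R\cap B$ does not decrease the density, so assume that $R\subset B$. If all sides of $R$ are shorter than $h$, then $R$ lies in the cell of $z$ and misses $V$. Otherwise \eqref{eq:f} applies. If all sides have length at most $1$, then $R$ is white and $\ave f_R\leq\delta$.

It remains to consider rectangles with a side of length at least $2$. These are half black. If such an $R$ contains a black point outside $V$, the cell of that point occupies a proportion at least $\delta$ of $R$, and therefore
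\begin{equation}\label{eq:deficit}
 \ave f_R\leq\frac12-\delta+\frac\delta2<\frac12.
\end{equation}
Write $\mathbf u_j$ for the coordinate unit vectors. There are three cases.
\begin{enumerate}[(a)]
\item Some $R^j$ with $j\neq i$ has length at least $2$. Then $z-\mathbf u_j\in R$ is black. It is regular in neither $i$ nor $j$, so it lies outside $V$ by \eqref{eq:regular}. Thus \eqref{eq:deficit} holds.
\item Only $R^i$ has length at least $2$, and $i\in S$. Then $z_i\in4\Z$, so $z+\mathbf u_i\in R$ is black and is not regular in $i$. If it belonged to $V$, it would belong to some $\widehat J_i$. The $i$th side of $\widehat J_i$ has length at least $2$, so $\widehat J_i$ would also contain $z$. Since $z\notin V$, this is impossible, and \eqref{eq:deficit} holds again.
\item Only $R^i$ has length at least $2$, and $i\notin S$. All points of $R$ are regular in every $j\neq i$, and all points of $V$ are regular in $i$. Hence $R\cap V$ is black and $\ave f_R\leq1/2$.
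\end{enumerate}
This proves the claim, and with it the proposition for one-dimensional factors.

\emph{General factors.} Choose $B'\in\calD$ with all side lengths equal to $2^T$. Let $\pi\colon B'\to B$ record the first real coordinate in each factor, measured from the corner of $B'$. Use the set $\pi^{-1}(\Omega)$ and the dyadic rectangles $R\subset B'$ with $\pi(R)\in\calU$. For dyadic rectangles in $B'$, the map $\pi$ preserves generations and the relevant densities. For any other rectangle meeting $B'$, intersecting with $B'$ does not decrease the density. All the conclusions therefore carry over.
\end{proof}

Any shifted antichain splits into at most $2^n$ shifted antichains satisfying the hypothesis of the proposition, according to which coordinates of $t(a)$ vanish. Testing \eqref{eq:packing} on each part gives
\begin{equation}\label{eq:sa-lower}
 C_w\geq2^{-n-4m}\|w\|_{\sa}\geq2^{-5m}\|w\|_{\sa}.
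\end{equation}

\subsection{Rectangles with a common enlargement}

The following lemma shows how shifted antichains arise from the geometry.

\begin{lem}[The contribution of one covering rectangle]\label{lem:cluster}
Let $(\Omega,\calU)$ be admissible and let $x\in R\in\calD$. Let $\mathcal C\subset\calU$ be a finite family with $x\in I\subset R$ for all $I\in\mathcal C$, and put
\[
 a(I):=\bigl(\nu_i(I)-\nu_i(R)\bigr)_{i=1}^n\in\N^n.
\]
Then $x\in I^{(a(I))}\subset R$, and $I\mapsto a(I)$ is a bijection of $\mathcal C$ onto an antichain. If moreover $I^{(a(I))}\subset\widetilde\Omega$ for every $I\in\mathcal C$, then
\[
 \sum_{I\in\mathcal C}w(e(I))\leq\|w\|_{\sa}.
\]
\end{lem}

\begin{proof}
The first assertion is immediate. Let $I,J\in\mathcal C$ and write $a=a(I)$, $b=a(J)$. In both settings, $\nu(J)-\nu(I)=\bar b-\bar a$. Since both rectangles contain $x$,
\begin{equation}\label{eq:order}
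 \bar a_j\leq\bar b_j\quad\Longleftrightarrow\quad J^j\subset I^j,\qquad1\leq j\leq m.
\end{equation}
If $a\leq b$, then $\bar a\leq\bar b$, so $J\subset I$ and hence $J=I$. This proves the antichain assertion.

Under the additional hypothesis we have $e(I)\geq a(I)$. Define $t(a(I)):=e(I)-a(I)$. It remains to check \eqref{eq:shift}. Suppose that $\bar a_j\leq\bar b_j$ for all $j\neq i$. The rectangles $J_i^{(b_i+t_i(a))}$ and $I_i^{(e_i(I))}$ have the same $i$th side, namely the $t_i(a)$th ancestor of $R^i$. By \eqref{eq:order},
\[
 J_i^{(b_i+t_i(a))}\subset I_i^{(e_i(I))}\subset\widetilde\Omega.
\]
Thus $e_i(J)\geq b_i+t_i(a)$, which means that $t_i(b)\geq t_i(a)$.
\end{proof}

\subsection{Completion of the packing proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bounds are \eqref{eq:ac-lower} and \eqref{eq:sa-lower}. For the upper bounds we may assume that $0<\|w\|_{\sa}<\infty$.

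Let $\calV\subset\calU$ be finite. Apply Theorem \ref{thm:cover} to $E:=\sh(\calV)\subset\Omega$ with $\lambda=1/2$ and $\eta=4^{-m-2}$. Fix $x\in E\setminus Z$, and assign every $I\in\calV$ containing $x$ to one $R\in\mathcal R_x$ that contains it. In the notation of Lemma \ref{lem:cluster}, the rectangle $I^{(a(I))}$ belongs to $\mathcal B$. By Theorem \ref{thm:cover}(ii), $E$ has density greater than $1/2$ in it, so it lies in $\widetilde\Omega$. The lemma therefore applies to each of the at most $K$ classes and gives
\[
 \sum_{I\in\calV}w(e(I))1_I(x)\leq K\|w\|_{\sa},\qquad x\notin Z.
\]
Lemma \ref{lem:iteration} now yields
\begin{equation}\label{eq:shadow}
 \sum_{I\in\calU}w(e(I))|I|\leq3K\|w\|_{\sa}|\sh(\calU)|.
\end{equation}
This proves (i) and (ii).

For \eqref{eq:sparse} we use the selection of C\'ordoba--Fefferman \cite{CF}. Take a finite $\calV\subset\calU$ with $|\sh(\calV)|\geq|\sh(\calU)|/2$. Go through its members in any order, and select a rectangle if at most half of it is covered by those already selected. The selected family $\calG_0$ is $1/2$-sparse, and $\sh(\calV)\subset\{M1_{\sh(\calG_0)}>1/2\}$. Thus $|\sh(\calU)|\leq2\cdot4^{m+1}|\sh(\calG_0)|$, and \eqref{eq:sparse} follows from \eqref{eq:shadow}.

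Finally, let $m=n=2$. We prove \eqref{eq:planar-tail}, which implies (iii) because
\[
 \int H_w\leq\|w\|_{\sa}\sum_{r\geq0}|\{H_w>r\|w\|_{\sa}\}|.
\]
By monotone convergence we may assume that $\calU$ is finite. Put $E:=\sh(\calU)$ and $\eps:=1/2$, so that $E^+\subset\widetilde\Omega$. By incomparability, the members of $\calU$ containing a point $x$ can be listed as $I_1,\dots,I_q$ with decreasing first sides and increasing second sides. Divide this list into consecutive blocks: a block that starts at $I_j$ ends just before the first $I_k$, $k>j$, with $I_j\vee I_k\not\subset E^+$.

Each block is contained in the hull of its first and last members, and this hull lies in $\widetilde\Omega$. By Lemma \ref{lem:cluster}, each block contributes at most $\|w\|_{\sa}$ to $H_w(x)$. If $H_w(x)>r\|w\|_{\sa}$, there are at least $r+1$ blocks. The first members of the first $r+1$ blocks form an $(E,E^+)$-ladder of length $r$ at $x$. Lemma \ref{lem:planar} gives \eqref{eq:planar-tail}.
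\end{proof}

Lemma \ref{lem:cluster} does not use the value of the halo threshold. Hence \eqref{eq:shadow} remains true, with $K$ depending also on $\lambda$, if the halo is defined at any level $\lambda\in(0,1)$.

\begin{proof}[Proof of Theorem \ref{thm:joint}]
Assume that $0<\|w\|_{\ac}<\infty$, and let $c_I$ be the minimum in the statement. It is taken over a finite set of vectors containing $0$. For a finite $\calV\subset\calU$, apply Theorem \ref{thm:cover} to $\sh(\calV)$ with the given $\lambda$ and $\eta=4^{-m-2}$, and form the classes at $x\notin Z$ as above. Theorem \ref{thm:cover}(ii) gives $\ave{1_\Omega}_{I^{(a(I))}}>\lambda$, so $c_I\leq w(a(I))$. Within each class, the vectors $a(I)$ are distinct and form an antichain. Thus $\sum_{I\in\calV}c_I1_I\leq K\|w\|_{\ac}$ outside $Z$, and Lemma \ref{lem:iteration} applies.
\end{proof}

\subsection{Exponential integrability}

We use the incomparable maximal estimate of Martikainen \cite{M2}: if $m\geq2$ and $\calU\subset\calD$ is incomparable, its maximal operator satisfies
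\begin{equation}\label{eq:martikainen}
 \|M_{\calU}g\|_p\leq C(p')^{m-1}\|g\|_p,\qquad1<p\leq2,
\end{equation}
where $p'=p/(p-1)$ and $C$ depends only on $m$ and the dimensions. The duality argument below is the one used there for sparse families, with \eqref{eq:shadow} in place of sparseness.

\begin{proof}[Proof of Theorem \ref{thm:exp}]
We have already proved \eqref{eq:planar-tail}. For \eqref{eq:tail}, normalize $\|w\|_{\sa}=1$. The estimate \eqref{eq:shadow} applies to every subfamily of $\calU$. For $g\geq0$ and $q\geq2$, it combines with \eqref{eq:martikainen} to give
\begin{align*}
 \int H_wg
 &=\int_0^\infty\sum_{I\in\calU:\,\ave g_I>u}w(e(I))|I|\,\ud u
 \lesssim\int_0^\infty|\{M_{\calU}g>u\}|\,\ud u\\
 &=\int_{\sh(\calU)}M_{\calU}g
 \lesssim q^{m-1}|\sh(\calU)|^{1/q}\|g\|_{q'}.
\end{align*}
Hence $\|H_w\|_q\leq C_0q^{m-1}|\sh(\calU)|^{1/q}$. If $q:=(s/(2C_0))^{1/(m-1)}$ is at least $2$, Chebyshev's inequality gives $|\{H_w>s\}|\leq2^{-q}|\sh(\calU)|$. For smaller $s$, it is enough to note that $H_w$ vanishes outside $\sh(\calU)$.
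\end{proof}

\section{Boundaries of the theory}\label{sec:boundaries}

\subsection{Weights without monotonicity}

One might hope to replace $\|w\|_{\sa}$ by $\|w\|_{\ac}$, or by the antichain norm of the least nonincreasing majorant $w^*(a):=\sup_{b\geq a}w(b)$. Neither is comparable to $C_w$, even in the bi-parameter product setting.

For the first, let $w$ be the indicator of the point $(k,k)$. Then $\|w\|_{\ac}=1$. The antichain $\{|a|=k\}$ with the shift $t(a)=(a_2,a_1)$ gives $\|w\|_{\sa}\geq k+1$.

For the second, put $J:=k^2$ and take a permutation $\rho$ of $\{1,\dots,J\}$ with no monotone subsequence of length $k+1$. Let $w$ equal $3^{-j}$ at the point
\[
 b^j:=(3^j,3^{J+\rho(j)}),\qquad1\leq j\leq J,
\]
and vanish elsewhere. On the level $|a|=3^J$, we have $w^*(a)\geq3^{-j}$ whenever $3^{j-1}<a_1\leq3^j$. Hence $\|w^*\|_{\ac}\geq2k^2/3$.

We claim that $\|w\|_{\sa}\leq6k$. Let $(A,t)$ be a shifted antichain. At most $3^j+1$ of its points satisfy $a+t(a)=b^j$, so each $j$ contributes at most $2$. Choose one such point for every $j$ that occurs, and list the chosen points with $a_1$ increasing. By \eqref{eq:shift}, each coordinate of $a+t(a)$ is a sum of two nonnegative monotone sequences along this list. Any term is therefore at most the sum of its two neighbours. The terms are distinct powers of $3$, so there is no interior local maximum, and each coordinate first decreases and then increases. The list thus splits into at most three pieces on which both coordinates are monotone. By the choice of $\rho$, each piece has at most $k$ terms. This proves the claim.

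\subsection{Sharpness of the exponential power}

We use the simplex family of Rey \cite[Section 3.2.2]{Rey}. In the product setting with the standard grids on $\R$, let $\calU$ consist of the rectangles $\prod_i[0,2^{-a_i})$ with $a\in\N^n$ and $|a|=N$, and let $\Omega:=\sh(\calU)$. On the positive orthant, $1_\Omega(x)\leq2^{-N/2}\prod_ix_i^{-1/2}$. The average of $u^{-1/2}$ over a subinterval of $[0,\infty)$ containing $x_i$ is at most $2x_i^{-1/2}$. Hence every point of $\widetilde\Omega$ in this orthant satisfies $\prod_ix_i<4^{n+1}2^{-N}$, and all depths are at most $2n+2$.

Let $w$ be the indicator of $\{0,\dots,2n+2\}^n$. Then $H_w=\binom{N+n-1}{n-1}$ on $[0,2^{-N})^n$, a set of measure at least $2^{-nN}|\Omega|$. Letting $N\to\infty$ shows that the power $1/(n-1)$ in \eqref{eq:tail} cannot be increased. It also shows that the exceptional set in Theorem \ref{thm:cover} cannot be omitted, since otherwise $H_w$ would be bounded independently of $N$.

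\subsection{Remaining quantitative questions}

The constant $C(n)$ comes from Ramsey's theorem and is very large. For nonincreasing weights in the two-depth Zygmund setting, the constant of \cite{M1} is better than ours. We do not know whether the bi-parameter constant $2$ is optimal, or whether the power $1/n$ in the Zygmund case of \eqref{eq:tail} can be raised to $1/(n-1)$.

\end{document}
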